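\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\dep}{\operatorname{dep}}

\title{Graphs of large cyclic edge-connectivity have\\ Frank number at most $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge is deletable in an orientation if removing it leaves a strongly connected digraph. The Frank number of a $3$-edge-connected graph is the least number of orientations needed to make every edge deletable in one of them. Goedgebeur, M\'a\v{c}ajov\'a and Renders conjectured that two orientations suffice for every cyclically $4$-edge-connected graph other than the Petersen graph. We prove their conjecture with $4$ replaced by an absolute constant. This determines the Frank number of all $3$-edge-connected graphs of large cyclic edge-connectivity.
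\end{abstract}

\section{Introduction}

Graphs are finite, and they are simple unless called multigraphs. For undefined notions we refer to Diestel \cite{diestel}. By a {\it circuit} of a digraph we mean a directed cycle. The set of edges with exactly one end in $X$ is denoted by $\delta(X)$. A graph is {\it cyclically $k$-edge-connected} if $|\delta(X)|\ge k$ whenever both $X$ and its complement contain a cycle.

Even edge-connectivity has an exact counterpart for orientations \cite{nw}.

\begin{theorem}[Nash-Williams]\label{t:nw}
The graphs admitting a $k$-arc-connected orientation are precisely the $2k$-edge-connected graphs.
\end{theorem}

Frank asked what can be said about $3$-edge-connected graphs, and H\"orsch and Szigeti \cite{hs} studied his problem in the following form. An edge $e$ is {\it deletable} in an orientation $O$ if $O-e$ is strongly connected. The {\it Frank number} $F(G)$ of a $3$-edge-connected graph $G$ is the least number of orientations such that every edge is deletable in one of them. By Theorem~\ref{t:nw}, we have $F(G)=1$ exactly when $G$ is $4$-edge-connected.

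H\"orsch and Szigeti proved $F(G)\le 7$ and conjectured $F(G)\le3$. Bar\'at and Bl\'azsik \cite{bb5} lowered the bound to $5$, and Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{gmr} to $4$. The Petersen graph has Frank number $3$ \cite{hs}, and so do its iterated truncations \cite{quest}. However, a computer search found no other cyclically $4$-edge-connected cubic example on at most $36$ vertices, and the following conjecture was posed in \cite{gmr}.

\begin{conjecture}[Goedgebeur, M\'a\v{c}ajov\'a, Renders]\label{c:gmr}
If $G$ is $3$-edge-connected, cyclically $4$-edge-connected and different from the Petersen graph, then $F(G)\le2$.
\end{conjecture}

For these graphs $F(G)\le3$ was proved in \cite{hs}. The bound $2$ is known for graphs with a nowhere-zero $4$-flow, for the flower snarks, and for certain cubic graphs having a $2$-factor with only two odd cycles \cite{quest,gmr}. Jaeger and Swart \cite{js} conjectured that cyclically $7$-edge-connected cubic graphs have nowhere-zero $4$-flows. To our knowledge this is open with any constant in place of $7$, and no amount of cyclic edge-connectivity was known to imply $F(G)\le2$. We prove that a constant amount does.

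\begin{theorem}\label{main}
There is a constant $k_0$ such that every $3$-edge-connected, cyclically $k_0$-edge-connected graph has Frank number at most $2$.
\end{theorem}

Thus such a graph has Frank number $2$ if it has an edge-cut of size $3$, and Frank number $1$ otherwise. Our constant is large, and we do not settle Conjecture~\ref{c:gmr} itself.

Section~\ref{s:pre} collects the tools. Section~\ref{s:proof} contains the proof, first for cubic graphs and then in general. At the end we discuss what separates the theorem from the conjecture.

\section{Preliminaries}\label{s:pre}

An orientation of a cubic graph is {\it proper} if it has no source and no sink. As in \cite{quest}, a vertex is {\it red} if two arcs leave it, and {\it green} if two arcs enter it. The remaining edge is {\it lonely} at that vertex. An edge is {\it loose} if it is lonely at neither end. Deletable edges are loose, but the converse fails in general.

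\begin{fact}\label{f:forest}
If $X$ induces a forest in a graph of minimum degree at least $3$, then the degree sum of $X$ is at most $3|\delta(X)|$.
\end{fact}

Indeed, the degree sum is at least $3|X|$ and at most $2|X|+|\delta(X)|$.

We use the theorem of Tutte and Nash-Williams that a $2t$-edge-connected multigraph has $t$ edge-disjoint spanning trees \cite{diestel}. We also use the Local Lemma \cite{as}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $t\ge1$ others, where $4pt\le1$, then they can all be avoided.

The next result concerns vertex-connectivity. About the $d$-dimensional rigidity matroid of a graph we need only what is stated here.

\begin{theorem}[Garamv\"olgyi, Jord\'an, Kir\'aly, Vill\'anyi \cite{gjkv}]\label{t:rigid}
Every $320t^2$-connected graph has an orientation that remains strongly connected after deleting any $t-1$ or fewer vertices. The $d$-dimensional rigidity matroid of a $10td(d+1)$-connected graph has $t$ disjoint bases, and each of its bases is the edge set of a $d$-connected spanning subgraph.
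\end{theorem}

We repeatedly have to select objects that are far from each other. The following lemma is a consequence of a theorem of Aharoni and Berger \cite{ab}. For partition matroids it is due to Haxell \cite{haxell}, and we include a short proof that adapts her method.

\begin{lemma}\label{l:base}
Suppose a matroid has $2\Delta$ disjoint bases, where $\Delta\ge1$, and $H$ is a graph of maximum degree at most $\Delta$ on its ground set. Then some base is a stable set of $H$.
\end{lemma}

\begin{proof}
Let $I$ be a largest set that is both independent and stable, and suppose it is not a base. We choose $x_1,x_2,\dots$, and write $B_j$ for the set of neighbours of $x_j$ in $I$. We require that $x_i$ is not spanned by $I\setminus\bigcup_{j<i}B_j$ and has no neighbour in $\bigcup_{j<i}(B_j+x_j)$. Suppose $B_1,\dots,B_{i-1}$ are nonempty and have $b$ elements in total. The disjoint bases supply $2\Delta(b+1)$ elements satisfying the first requirement, and at most $2\Delta b$ elements violate the second. So $x_i$ exists. The sets $B_j$ are disjoint, hence we eventually reach $B_i=\emptyset$, and there we stop.

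Choose $I$ and the sequence so that $(|B_1|,\dots,|B_i|)$ is lexicographically minimal. The set $I+x_i$ is stable and larger than $I$, so it contains a matroid circuit. This circuit meets some $B_j$. Take the least such $j$ and a common element $y$. Replacing $I$ by $I-y+x_i$ does not change the span of $I\setminus(B_1\cup\dots\cup B_{h-1})$ for any $h\le j$. Thus $x_1,\dots,x_j$ begins a sequence for the new set, with neighbourhoods $B_1,\dots,B_{j-1},B_j-y$. This contradicts minimality.
\end{proof}

Three further results are needed only to pass from cubic graphs to arbitrary ones.

\begin{theorem}[\cite{gmr}]\label{t:4flow}
A $3$-edge-connected graph with a nowhere-zero $4$-flow has Frank number at most $2$.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{lovasz}]\label{t:lovasz}
A graph of minimum degree at least $3$ without two vertex-disjoint cycles is $K_5$, a wheel, or some $K_{3,p}$, possibly with edges added inside the class of size $3$.
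\end{theorem}

\begin{theorem}[Wormald \cite{wormald}]\label{t:wormald}
For every $g$ there are arbitrarily large cyclically $g$-edge-connected cubic graphs of girth at least $g$.
\end{theorem}

\section{Construction of the two orientations}\label{s:proof}

Most of the work goes into the following statement.

\begin{theorem}\label{t:cubic}
There is a constant $k$ with the following property. If $G$ is a cyclically $k$-edge-connected cubic graph of girth at least $k$, and $M$ is a perfect matching of $G$, then $G$ has two orientations such that every edge is deletable in one of them, and every edge of $M$ is deletable in the first.
\end{theorem}

The idea is to separate a local problem from a global one. The local problem is to find two proper orientations such that every edge is loose in one of them. We solve it with room to spare, so that the solution can later be rewritten along a sparse subgraph. The global problem is to make the loose edges deletable. To this end, we prescribe a family of circuits in each orientation, tie them together by directed paths, and give every vertex short routes to and from them. For the first orientation we use the cycles of $G-M$, as in \cite{hs}. For the second one the cycles have to be constructed.

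Fix $G$ and $M$. All constants below are absolute, and $k$ is chosen last. A quantity is {\it bounded} if it is at most a constant chosen before $k$. We use the girth in the following form: {\it every connected subgraph of bounded size is a tree, and every non-backtracking walk of bounded length is the unique shortest path between its ends.}

\subsection*{A flexible local solution}

Put $C=G-M$, and choose a {\it forward} direction on each cycle of $C$. We write $x^*$ for the neighbour of $x$ in $M$. A {\it signing} labels the vertices by $+$ and $-$ so that $x$ and $x^*$ always get opposite signs. To {\it flip} an edge of $M$ is to exchange the signs of its ends. A vertex is {\it satisfied} if one of its two neighbours on $C$ has the opposite sign. An edge of $C$ is a {\it descent} if its signs read $+,-$ in the forward direction, and an {\it ascent} if they read $-,+$.

For a signing $s$, let $O(s)$ direct $M$ from $+$ to $-$, and $C$ forward. Its loose edges are the edges of $M$ and the descents. A {\it mate} of $s$ is a proper orientation in which every lonely edge is an edge of $M$ or a descent. Thus, given a mate of $s$, every edge is loose in $O(s)$ or in the mate.

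For a set $\Phi$ of ascents, let $D(s,\Phi)$ direct $M$ from $+$ to $-$, the edges of $\Phi$ forward, and the other edges of $C$ backward. Table~\ref{tab} shows that $D(s,\Phi)$ is a mate of $s$ if every vertex lies on a descent or on an edge of $\Phi$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Sign & On an edge of $\Phi$ & Colour & Lonely edge\\ \hline
$-$ & yes & red & the edge of $M$\\ \hline
$+$ & yes & green & the edge of $M$\\ \hline
$-$ & no & green & the edge to the predecessor on $C$\\ \hline
$+$ & no & red & the edge to the successor on $C$\\ \hline
\end{tabular}
\caption{The four types of vertices in $D(s,\Phi)$.}\label{tab}
\end{table}

For an edge $xy$, let $B_j(x,y)$ be the set of vertices reached from $y$ by a path of length at most $j$ avoiding $x$. If $xy\in M$, we call $(x,y)$ {\it $j$-flexible} if we can flip $xy$, together with some edges of $M$ inside $B_j(x,y)$, so that afterwards all vertices of $B_{j+1}(x,y)$ are satisfied. This depends only on the signs in $B_{j+2}(x,y)$.

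\begin{lemma}\label{l:local}
There are a constant $r\ge 10$, a signing $s$ and a mate $D=D(s,\Phi)$ such that
\begin{enumerate}
\item[(a)] every vertex is satisfied;
\item[(b)] $(x,x^*)$ is $r$-flexible for every vertex $x$;
\item[(c)] every directed path of $D$ on $r$ vertices contains a red and a green vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We sign bounded paths at random and then make local repairs. Das, Pokrovskiy and Sudakov \cite{dps} used a similar strategy for bisections. Let $q$ be a large multiple of $4$, and put $d=100q$ and $r=10q$.

By Lemma~\ref{l:base} for a partition matroid, we can choose one vertex from each odd cycle of $C$, at pairwise distance more than $10d$. Let $M'$ be a perfect matching of the rest of $C$. From each component of $M\cup M'$, which is a path or a cycle, take as many consecutive disjoint paths on $h=10d\cdot2^{d+4}$ vertices as possible. Each of these paths contains at least $2^{d+3}$ edges of $M'$ at distance more than $d$ from the chosen vertices. An edge of $M'$ is within distance $d$ of fewer than $2^{d+2}$ others. By Lemma~\ref{l:base} again, we can pick one such edge from each path, at pairwise distance more than $d$. Delete the picked edges from $M'$.

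Call the chosen vertices and the deleted edges {\it defects}. The remaining edges of $M'$ are {\it pairs}, and $z'$ denotes the other vertex in the pair of $z$. The components of $M\cup M'$ are now paths on at most $3h$ vertices, called {\it pieces}. Give each piece one of its two alternating signings, independently and uniformly at random. Every vertex outside the defects is satisfied by its pair.

For $0\le i\le q/4$, let $f_i$ be the largest probability that $(x,y)$ is not $4i$-flexible, where $xy\in M$ and $B_{4i+2}(x,y)$ avoids the defects. By symmetry, conditioning on the sign of $y$ does not change such a probability. We claim that
\begin{equation}\label{e:rec}
f_i\le f_{i-1}\cdot\min\{3/4,\,4f_{i-1}\}.
\end{equation}
Let $u',u,y,y',v,v'$ be consecutive on $C$. After flipping $xy$, the vertices $y$ and $y'$ have the same sign. We have two ways to repair this.

The first is to flip $y'(y')^*$, which works if $(y',(y')^*)$ is $4(i-1)$-flexible. The second is to give both $u$ and $v$ the sign opposite to that of $y'$. With probability $1/4$ they already have it. Otherwise we reverse the signs in one or both of the pairs $uu'$ and $vv'$, which works if $(z,z^*)$ is $4(i-1)$-flexible for all $z\in\{u,u',v,v'\}$. Given the sign of $y$, the two ways depend on disjoint sets of pieces, by the girth. This proves \eqref{e:rec}.

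It follows that $f_8\le(3/4)^8<1/8$, and $4f_i\le2^{-2^{i-8}}$ for $i\ge8$. On the other hand, the event that $(x,y)$ is not $q$-flexible shares a piece with only $2^{O(q)}$ other such events. For large $q$, the Local Lemma gives a signing in which $(x,y)$ is $q$-flexible whenever $B_{q+2}(x,y)$ avoids the defects.

In each defect having an unsatisfied vertex, take one such vertex $x$, and flip $xx^*$ together with the edges provided by the flexibility of $(x,x^*)$. This satisfies the whole defect, while its neighbours on $C$ are still satisfied by their pairs. The repairs are far apart, and they change signs only within distance $q+1$ of the defects. The resulting signing $s$ satisfies (a).

For (b), note that by (a), $j$-flexibility implies $(j+1)$-flexibility. If $y$ is at distance more than $2q+3$ from the defects, then $(x,y)$ is still $q$-flexible. Otherwise we push the flip outwards as follows. Flip $xy$. On each side of $y$, let $z_1,z_2,z_3$ be the next vertices of $C$, and give $z_1$ the sign opposite to $y$, and $z_2$ the sign opposite to $z_3$. All these vertices are then satisfied. Hence $(x,y)$ is $(j+3)$-flexible if $(z_1,z_1^*)$ and $(z_2,z_2^*)$ are $j$-flexible on both sides. Each such step takes us $2$ or $3$ edges further from $y$. After $3q$ steps we are at distance between $6q$ and $9q$ from $y$, and thus at distance more than $2q+3$ from all defects. So $(x,y)$ is $10q$-flexible.

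Let $\Phi$ consist of the ascents that are pairs or have an end within distance $q+2$ of a defect. Then $D=D(s,\Phi)$ is a mate of $s$. A vertex at distance more than $q+3$ from the defects lies on $\Phi$ exactly when its pair is an ascent. Every path on $r$ vertices contains three consecutive vertices of this kind. Among such vertices, by Table~\ref{tab}, the arc leaving a green $+$ vertex goes to a $-$ vertex, and the arc leaving a green $-$ vertex goes to a red vertex. So the three vertices of a directed path cannot all be green. Following the entering arcs shows in the same way that they cannot all be red. This proves (c).
\end{proof}

We fix $r$, $s$, $\Phi$ and $D$ from now on.

\subsection*{A sparse family of cycles}

Let $\lambda$ be a bounded positive even number. A subgraph $K$ is {\it $\lambda$-convex} if it contains every path of length at most $\lambda$ with both ends in $K$. In particular, it is induced.

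\begin{fact}\label{f:tube}
Let $K$ be $\lambda$-convex. A vertex at distance $j$ from $K$, where $1\le j<\lambda/2$, has two neighbours at distance $j+1$ from $K$. Hence a path that takes a step away from $K$ keeps moving away as long as its distance from $K$ is less than $\lambda/2$.
\end{fact}

Otherwise the vertex would lie on a path of length at most $2j+1$ with both ends in $K$.

A path is {\it $\lambda$-straight} for $K$ if each of its vertices within distance $\lambda$ of $K$ is joined to $K$ by a subpath of length at most $\lambda$.

\begin{fact}\label{f:attach}
Let $K$ be $2\lambda$-convex. If we add to $K$ some $\lambda$-straight paths of bounded length, at pairwise distance more than $\lambda$, then the union is $\lambda$-convex.
\end{fact}

\begin{proof}
Let $a,b$ be vertices of the union at distance at most $\lambda$. By the girth, it suffices to join them by a bounded walk in the union. This is clear if they lie on the same added path. Otherwise we may assume $b\in K$. Then $a$ is joined in the union to some $a'\in K$ by a path of length at most $\lambda$, and the shortest path from $a'$ to $b$ lies in $K$.
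\end{proof}

A {\it joint} is a path of three edges whose first and last edges belong to $M$. Joints will allow us to adjust the parity of the signs along a path.

\begin{lemma}\label{l:cycles}
For every even constant $\lambda\ge4$, there are a constant $R\ge\lambda$ and a $\lambda$-convex $2$-regular subgraph $S$ such that every vertex is within distance $R$ of $S$, and every path of length $R$ in $S$ contains a joint.
\end{lemma}

\begin{proof}
Put $\ell=4^{\lambda+5}$ and $R_0=\ell+2\lambda$. Take a maximal family of $M$-alternating paths on $\ell$ vertices at pairwise distance more than $2\lambda$, and call them {\it segments}. Let $\dep(x)$ be the distance of $x$ from their union. By maximality, $\dep(x)\le R_0$. Each vertex of positive depth chooses a neighbour of smaller depth as its parent. A segment and its descendants form a {\it cell}, which induces a tree. For an edge $xy$ between two cells, the {\it connector} of $xy$ is the path formed by $x$, $y$ and their ancestors. Give it weight $2^{-\dep(x)}+2^{-\dep(y)}$.

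Let $z$ have depth $j$. Sum $2^{-\dep(x)}$ over the edges $xy$ leaving the cell such that $x$ is $z$ or a descendant of $z$. By induction from the leaves, the sum is $2^{1-j}$ if $j\ge1$, and it is $1$ or $2$ if $j=0$. So the connectors through $z$ have total weight between $2^{-j}$ and $6\cdot2^{-j}$. Consequently, the connectors within distance $\lambda$ of a given connector $P$ have total weight at most
\[
\sum_{x\in P}3\cdot2^\lambda\cdot6\cdot2^{\lambda-\dep(x)}\le72\cdot4^\lambda .
\]

Split the cells into two nonempty classes. We claim that the connectors between the classes have total weight at least $\ell-2$. If both classes induce a subgraph with a cycle, the weight is at least $k2^{-R_0}$. If one class induces a forest, then one of its cells has at most one connector to the rest of the class. That connector has weight at most $2$, while all connectors of the cell have total weight at least $\ell$. The claim follows.

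Form a multigraph on the segments, representing a connector of weight $w$ by $w2^{R_0}$ parallel edges. With $\Delta=72\cdot4^\lambda2^{R_0}$, it is $8\Delta$-edge-connected, so it has $4\Delta$ edge-disjoint spanning trees. Apply Lemma~\ref{l:base} to the union of two copies of its cycle matroid. We obtain two edge-disjoint spanning trees all of whose connectors are at pairwise distance more than $\lambda$. Keep the first tree, and the subgraph of the second that has the same vertices of odd degree as the first.

Every segment now contains a positive even number of ends of kept connectors. Join the first end to the second along the segment, the third to the fourth, and so on. These stretches and the kept connectors form a $2$-regular subgraph $S$ meeting every segment.

By Fact~\ref{f:attach}, the segments and the kept connectors form a $\lambda$-convex subgraph. A path in it that leaves $S$ and returns must run along a segment from one connector to another, so it is longer than $\lambda$. Hence $S$ is $\lambda$-convex. Finally, $S$ alternates between connectors of length at most $2R_0+1$ and $M$-alternating stretches of length more than $4$. Thus $R=3R_0$ works.
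\end{proof}

Put $\rho=20r$, and fix $S$ and $R$ for $\lambda=10\rho$. From now on, {\it depth} means distance from $S$, and {\it straight} means $\rho$-straight for $S$.

\begin{fact}\label{f:ray}
If $xy$ is an edge and $y$ has depth at least $2\rho$, then there is a straight path of length at most $3R$ from $y$ to $S$ that avoids $x$, contains a joint, and meets $S$ only at its end.
\end{fact}

\begin{proof}
Walk from $y$ away from $x$, never backtracking. In at most four steps we can traverse a joint. Continue until a step decreasing the depth is available, and from there follow a shortest path to $S$. If no such step is available at a vertex, then the previous step increased the depth. So the middle phase takes at most $R+1$ steps. Before the last phase the depth is always at least $2\rho-4$, hence the path is straight.
\end{proof}

\subsection*{Tying the cycles together}

A {\it link of $C$} is an edge of $M$. A {\it link of $S$} is a straight path of length at most $5R$ that contains a joint and meets $S$ exactly in its two ends. Let $Q\in\{C,S\}$. Each vertex outside $Q$ chooses a neighbour closer to $Q$ as its parent. The {\it root} of a vertex is the vertex of $Q$ reached by following parents. We have the following two properties.
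\begin{enumerate}
\item[(L1)] Every vertex of $Q$ is an end of a link of $Q$.
\item[(L2)] For every edge $xy$, we can get from the root of $x$ to the root of $y$ along one edge of $Q$ or along at most two links of $Q$.
\end{enumerate}
Both are trivial for $C$, so let $Q=S$. For (L1), walk $2\rho$ steps away from $S$ and apply Fact~\ref{f:ray}. For (L2), we may assume that $xy\notin S$ and that neither end is the parent of the other. The path through $xy$ between the two roots is then longer than $10\rho$, so $x$ has depth at least $5\rho-1$. Leave this path by the third edge at $x$, and continue to $S$ by Fact~\ref{f:ray}. This gives links from both roots to a common vertex.

\begin{lemma}\label{l:links}
We can select and direct some links of $C$ and some links of $S$, all at pairwise distance more than $1000R$, so that the following holds for $Q\in\{C,S\}$. Let $O$ be a proper orientation in which the cycles of $Q$ are circuits and the selected links of $Q$ have the given directions. If every vertex has directed paths of bounded length both to and from $Q$, then every loose edge of $O$ is deletable.
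\end{lemma}

\begin{proof}
Let $\Delta/2$ be an upper bound, depending only on $R$, on the number of paths of length at most $5R$ within distance $1000R$ of one such path. Put $d=2880$ and $N=20\Delta d(d+1)$. Partition the vertices of each cycle of $Q$ into paths with between $N$ and $2N$ vertices, called {\it blocks}. Let $\Gamma_Q$ be the graph on the blocks in which two blocks are adjacent if an edge of $Q$ or a link of $Q$ joins them. For each edge of $\Gamma_Q$, fix one such {\it representative}.

We show that $\Gamma_Q$ is $N$-connected. Let $Z$ be a set of fewer than $N$ blocks, and let $m$ be a constant bounding the number of edges of $G$ within distance $11R$ of them. From each vertex of a block $A$, follow a link, step to a neighbour inside the block reached, follow a link from there, and so on, using $m$ links in all. This is possible by (L1). These walks do not backtrack, and together with the blocks they meet, they form a tree. Thus $A$ starts $N$ paths of length $m$ in $\Gamma_Q$ that are disjoint apart from $A$. In particular, $\Gamma_Q$ has more than $N$ vertices, and every component of $\Gamma_Q-Z$ has more than $m$ blocks.

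Let $X$ be the set of vertices whose root lies in a given component of $\Gamma_Q-Z$. By (L2), every edge of $\delta(X)$ is within distance $11R$ of a block of $Z$. So $|\delta(X)|\le m<|X|$, and $X$ contains a cycle by Fact~\ref{f:forest}. Since $k>m$, there cannot be two components.

By Theorem~\ref{t:rigid}, the $d$-dimensional rigidity matroids of $\Gamma_C$ and $\Gamma_S$ both have $2\Delta$ disjoint bases. Apply Lemma~\ref{l:base} to their direct sum. We get $d$-connected spanning subgraphs of $\Gamma_C$ and $\Gamma_S$ whose representatives are all at pairwise distance more than $1000R$. As $d=320\cdot3^2$, these subgraphs have orientations $\vec\Gamma_C$ and $\vec\Gamma_S$ that stay strongly connected after deleting at most two blocks. We select those of their representatives that are links, with the corresponding directions.

Let $e$ be loose in $O$, and suppose that no arc of $O-e$ leaves a nonempty proper subset $X$ of the vertices. Since $O-e$ has no sink, $X$ contains a circuit. By the girth, $X$ has a vertex whose distance from $e$ exceeds any given constant. From this vertex, follow a bounded directed path to $Q$, and continue along $Q$ for $8N$ steps. We do not meet $e$, so $X$ contains three whole blocks. Since $O-e$ has no source, the same argument in reverse shows that three blocks avoid $X$.

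Each circuit of $Q$ enters $X$ as often as it leaves it. So $\delta(X)$ contains at most two edges of $Q$, and none if $e\notin Q$. For each of these edges, delete from $\vec\Gamma_Q$ a block containing one of its ends. If instead $e$ lies on a selected link of $Q$, delete a block containing an end of that link. At most two blocks are deleted, and every remaining block lies inside $X$ or outside $X$. Both kinds occur, so some remaining arc of $\vec\Gamma_Q$ goes from a block inside $X$ to a block outside $X$. Its representative cannot be an edge of $Q$. Hence it is a directed path of $O-e$ leaving $X$, a contradiction.
\end{proof}

\subsection*{Reaching the cycles}

From each selected link of $C$, take a shortest path to $S$, possibly of length $0$. We call it a {\it stalk}, and its first vertex is its {\it tip}. Let $K_0$ be the union of $S$, the selected links of $S$ and the stalks. These links and stalks have length at most $5R$ and pairwise distance more than $900R$.

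A vertex $y$ is {\it eligible} if it has depth at least $2\rho$, and distance at least $50R$ from these links and stalks. For each eligible $y$, fix a path from $y$ to $S$ avoiding $y^*$, as in Fact~\ref{f:ray}. This is the {\it hair} with {\it tip} $y$ and {\it gate} $yy^*$. For a set $Y$ of eligible vertices at pairwise distance more than $50R$, let $K(Y)$ be the union of $K_0$ and the hairs with tips in $Y$. By Fact~\ref{f:attach}, $K(Y)$ is $\rho$-convex.

\begin{lemma}\label{l:hairs}
There is such a set $Y$ with the following property. If $v$ is at distance at least $4r$ from $K(Y)$, then $D$ contains a directed path of bounded length that starts at $v$, ends with the arc $(y^*,y)$ for some $y\in Y$, and keeps distance at least $3r$ from $K(Y-y)$. The same holds in the reverse of $D$.
\end{lemma}

\begin{proof}
We first observe that directed paths of $D$ can be steered.
\begin{enumerate}
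\item[$(*)$] Let $K$ be $\lambda$-convex, where $\lambda\ge\rho$. From a vertex at distance at least $4r$ from $K$, a directed path of length at most $r+\lambda/2$ leads to distance at least $\lambda/2$, while keeping distance at least $3r$.
\end{enumerate}
Indeed, by Lemma~\ref{l:local}(c) we meet a red vertex in fewer than $r$ steps. If we are still too close to $K$, then by Fact~\ref{f:tube} we can step away from $K$ there, and we keep moving away.

Apply $(*)$ with $\lambda=\rho$, go on to the next red vertex, take either of its two leaving arcs, and repeat. We call the paths obtained in this way {\it safe} for $K$. They keep distance at least $3r$ from $K$. At least once in every $12r$ steps they branch, and they do so at distance more than $4r$ from $K$.

Mark each eligible vertex independently with probability $1/2$. Let $Y$ consist of the marked vertices with no other marked vertex within distance $50R$. Let $m$ be a large constant. We bound the probability that $v$ is at distance at least $4r$ from $K(Y)$, but has no path as required of length at most $m+2200R$.

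Expose the marks in the ball $B$ of radius $m+1000R$ around $v$. Let $Y'$ consist of the marked vertices of $B$ with no other marked vertex of $B$ within distance $50R$. Then $Y\cap B\subseteq Y'$, and $Y$ agrees with $Y'$ within distance $m$ of $v$. So we may assume that $v$ is at distance at least $4r$ from $K(Y')$. There are at least $2^{\lfloor m/(12r)\rfloor}$ paths of length $m$ from $v$ that are safe for $K(Y')$.

Extend each of them as follows. First continue safely to length $m+2000R$, which is far beyond the hairs of $K(Y')$. Within $150R$ further safe steps, we reach a vertex at distance at least $4r$ from $S$ and at least $60R$ from the links and stalks of $K_0$. Now apply $(*)$ to $S$ with $\lambda=10\rho$, reaching depth at least $5\rho$ in at most $R$ steps. Every $-$ vertex sends an arc to its predecessor on $C$, so by Lemma~\ref{l:local}(a) at most two more arcs lead to a $+$ vertex. Finally, take its edge of $M$. The resulting path $P$ has length at most $m+2200R$, keeps distance at least $3r$ from $K(Y')$, and ends with $(y^*,y)$ for an eligible vertex $y$.

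Let $U_P$ be the set of vertices outside $B$ within distance $100R$ of $P$. By the girth, the sets $U_P$ are pairwise disjoint, and their sizes are bounded in terms of $R$ alone. Hence the events that $y$ is the only marked vertex of $U_P$ are independent, and each has probability at least some $c>0$ not depending on $m$. If one of them occurs, then $y\in Y$, and every other member of $Y$ is in $Y'$ or at distance more than $100R$ from $P$. So $P$ is as required. The failure probability is therefore at most
\[
(1-c)^{2^{\lfloor m/(12r)\rfloor}} .
\]
The same bound holds for the reverse of $D$, by exchanging red with green, $+$ with $-$, and predecessors with successors. Each failure event is determined by the marks within distance $m+2300R$ of $v$, so it depends on $2^{O(m)}$ others. For large $m$, the Local Lemma completes the proof.
\end{proof}

\subsection*{Rewriting the local solution}

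Fix $K=K(Y)$. From now on, hairs and gates are those with tips in $Y$. For each edge $xy$ with $x\in K$ and $y\notin K$ that is not a gate, we call $B_{2r}(x,y)$ a {\it zone}. Since $K$ is $20r$-convex, the zones are pairwise disjoint and nonadjacent, and they avoid $K$ and the gates.

\begin{lemma}\label{l:rewrite}
There are a signing $s'$ and a mate $D'$ of $s'$ such that
\begin{enumerate}
\item[(a)] the selected links of $C$ have the given directions in $O(s')$;
\item[(b)] in $D'$, the cycles of $S$ are circuits, the selected links of $S$ have the given directions, and each hair forms a directed path with its gate;
\item[(c)] $D'$ agrees with $D$ on every edge that is not in $K$ and has no end in a zone.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct the gates as in $D$, and direct the cycles of $S$, the selected links of $S$ and the hairs as required by (b). We define the signs and the remaining directions from $K$ outwards.

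{\it The signs on $K$.} Call the tips and the vertices of degree $3$ in $K$ {\it special}. Consider the joints in $K$ whose two inner vertices have degree $2$ in $K$, and delete their middle edges. There is such a joint on every hair, on every selected link of $S$, and on every cycle of $S$. There is also one between any two consecutive special vertices of $S$, since these are more than $R$ apart along $S$. So we are left with a forest. Each of its components contains at most one special vertex, except that it may contain both ends of a stalk.

Give each component one of its two proper $2$-colourings by $+$ and $-$, as follows.
\begin{itemize}
\item The tip of a hair keeps its sign from $s$.
\item The tip of a stalk gets the sign required by (a).
\item Where a link or a hair ends on $S$, all three edges are already directed. If the lonely one belongs to $C$, we make it a descent.
\end{itemize}
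At most one of these conditions applies to any component. If both edges of $C$ at a vertex lie in $K$, then neither was deleted, so one of them is a descent. Therefore, {\it of any two edges of $K$ at a vertex, one is an edge of $M$ or a descent.}

{\it The directions at $K$.} Where a stalk of positive length ends on $S$, one arc of $S$ enters and one leaves. We can make either of them lonely by directing the stalk suitably as a path. We do this so that the lonely edge is an edge of $M$ or a descent. At each vertex of degree $2$ in $K$, we direct the third edge by the same rule. At each vertex of degree $1$ in $K$, the edge of $K$ belongs to $C$, and we direct the other two edges so that the edge of $M$ is lonely. At the tip of a hair, this agrees with the direction of the gate.

Next, let $xy$ be an edge of $M$ other than a gate, with $x\in K$ and $y\notin K$. Give $y$ the sign opposite to $x$, and direct the other two edges at $y$ so that $xy$ is lonely at $y$. Let $U$ consist of the vertices of $K$ and all these vertices $y$. The condition for a mate now holds at every vertex of $U$. Every edge of $\delta(U)$ is a gate or belongs to $C$.

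{\it The signs outside $U$.} For each edge of $C$ in $\delta(U)$, let $z_1$ be its end outside $U$, and let $z_2,\dots,z_5$ be the following vertices of $C$, moving away from $U$. Sign $z_1$ and $z_2$ so that $z_1z_2$ is a descent. Give $z_3$ the sign opposite to $z_2$, and give $z_4$ the sign opposite to $s(z_5)$. Whenever this changes the sign of some $z_i$, flip $z_iz_i^*$ together with the edges provided by the $r$-flexibility of $(z_i,z_i^*)$. The sets $B_{r+2}(z_i,z_i^*)$ are pairwise disjoint, lie in the zones, and are not touched by the other changes. All remaining vertices keep their signs. In the resulting signing $s'$, every vertex outside $U$ is satisfied by a neighbour outside $U$.

{\it The directions outside $U$.} Let $\Phi'$ consist of the ascents of $s'$ that avoid $U$ and either belong to $\Phi$ or meet a zone. Every vertex outside $U$ lies on a descent or on an edge of $\Phi'$. Direct the edges avoiding $U$ as in $D(s',\Phi')$. This completes $D'$, and (c) holds.

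At a vertex outside $U$ that is not one of the vertices $z_1$, all three edges are directed as in $D(s',\Phi')$, so Table~\ref{tab} applies. At a vertex $z_1$, one of the descent $z_1z_2$ and the edge $z_1z_1^*$ enters, and the other leaves. Whatever the direction of the third edge, the lonely edge is one of these two. Hence $D'$ is a mate of $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Every edge is loose in $O(s')$ or in $D'$, and the edges of $M$ are loose in $O(s')$. By Lemma~\ref{l:links} for $Q=C$, all loose edges of $O(s')$ are deletable. To apply the same lemma to $D'$ and $Q=S$, we need bounded directed paths to and from $S$. By symmetry, we consider only paths to $S$.

From any vertex, follow arcs of $D'$ for $10R$ steps. By Fact~\ref{f:tube}, a path that stays at distance less than $4r$ from $K$ can only approach $K$, run inside $K$, and move away. If it also avoids $S$, then its length is at most $4r+5R+4r<10R$. So we meet $S$, or a vertex $v$ at distance at least $4r$ from $K$.

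In the second case, let $P$ be the path of Lemma~\ref{l:hairs} from $v$ to a tip $y$. It avoids the zones attached to $K(Y-y)$, as these lie within distance $2r+1$ of $K(Y-y)$. It also avoids the zones attached to the hair of $y$, by the girth, since it arrives through the gate. By Lemma~\ref{l:rewrite}, $P$ followed by this hair is a directed path of $D'$ to $S$.
\end{proof}

\subsection*{Arbitrary degrees}

We can now prove the main theorem, which we restate.

\medskip
\noindent{\bf Theorem~\ref{main}.} {\it There is a constant $k_0$ such that every $3$-edge-connected, cyclically $k_0$-edge-connected graph has Frank number at most $2$.}

\begin{proof}
Take $k\ge3$ from Theorem~\ref{t:cubic}, put $k_0=100k^2$, and let $G$ be a graph as in the statement. The graphs of minimum degree at least $3$ listed in Theorem~\ref{t:lovasz} have spanning closed trails, and hence nowhere-zero $4$-flows. By Theorem~\ref{t:4flow}, we may thus assume that $G$ has two disjoint cycles. In particular, it has at least $k_0$ edges.

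Every vertex set of degree sum less than $k_0/2$ induces a forest. Otherwise its complement would induce a forest, of degree sum less than $3k_0/2$ by Fact~\ref{f:forest}, and $G$ would have fewer than $k_0$ edges.

Call a vertex {\it big} if its degree exceeds $5k$, and {\it small} otherwise. We expand $G$ to a cubic graph $G^*$, replacing each vertex by a {\it gadget}. The gadget of a small vertex is a tree. For a big vertex of degree $t$, take a large graph from Theorem~\ref{t:wormald} with $g=k_0$, subdivide $t$ edges at pairwise distance at least $k_0$, and attach the original edges to the new vertices. Contraction preserves strong connectivity, so $F(G)\le F(G^*)$ provided that $G^*$ is $3$-edge-connected.

We claim that $G^*$ is cyclically $k$-edge-connected. Suppose that $|\delta(X)|<k$ in $G^*$, and that both sides contain a cycle. In each big gadget, one of the two sides induces a possibly empty forest, which we call the {\it minor part}. If $c$ edges of the gadget leave its minor part, then this part has at most $3c$ vertices. So the minor parts have fewer than $3k$ vertices in total.

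Let $A$ be the set of vertices of $G$ whose gadget lies in $X$, apart from its minor part if the vertex is big. Define $B$ in the same way for the complement of $X$. The remaining vertices form a set $Z$ of fewer than $k$ small vertices. An edge of $G$ leaving $A$ or $B$ meets $Z$, has an end in a minor part, or belongs to $\delta(X)$. Thus $|\delta(A)|,|\delta(B)|\le5k^2+4k\le7k^2$. So one of $A$ and $B$, say $A$, induces a forest. By Fact~\ref{f:forest}, the degree sum of $A\cup Z$ is at most $26k^2$, hence $A\cup Z$ also induces a forest.

If $A$ contained a big vertex, its edges would start more than $5k$ internally disjoint paths through this forest to $B$. They lift to edge-disjoint paths of $G^*$, of which fewer than $3k$ have an end in a minor part. All the others cross $\delta(X)$, which is impossible. So $A$ has no big vertex, and $|X|\le26k^2+3k<k_0$. A cycle in $X$ is therefore too short to visit a big gadget. It projects to a nonempty closed trail in the forest $A\cup Z$, a contradiction.

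The claim implies that $G^*$ is $3$-edge-connected, so it has a perfect matching by Petersen's theorem. Its girth is at least $k$. Otherwise the vertices outside a shortest cycle would induce a forest, and $G^*$ would have fewer than $2k$ vertices by Fact~\ref{f:forest}. Now Theorem~\ref{t:cubic} gives $F(G)\le F(G^*)\le2$.
\end{proof}

\begin{remark}
In the cubic case, the perfect matching and the directions of the cycles of the complementary $2$-factor can be prescribed in the first orientation. In both orientations, an arc is deletable exactly when it goes from a red vertex to a green one. Thus the necessary condition observed in \cite{quest} is also sufficient for them.
\end{remark}

\section*{Discussion}

Suppose all cycles of $C$ are even, and we introduce no defects in the proof of Lemma~\ref{l:local}. Then $O(s)$ and $D(s,\Phi)$ are, up to reversal, the two orientations that Goedgebeur et al.\ \cite{gmr} obtain from a nowhere-zero $4$-flow, and flow conservation proves deletability. Defects destroy conservation. In exchange they give independent random signs, which make the solution flexible enough to absorb both the odd cycles and the subgraph $K$.

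For cubic graphs of large girth, cyclic edge-connectivity enters only twice, through the connectivity of the auxiliary graphs in Lemmas~\ref{l:cycles} and~\ref{l:links}. Some assumption of this kind is necessary. Replacing each vertex of the Petersen graph by a cubic graph of large girth with one vertex deleted gives $3$-edge-connected graphs of large girth and Frank number at least $3$.

Two obstacles remain on the way to Conjecture~\ref{c:gmr}. The first is short cycles. A signing in which every vertex is satisfied is a $2$-bisection in the sense of Ban and Linial \cite{bl}, and the Petersen graph has none. The second is small cuts, whose edges may lie too close together to carry independent links. The following question isolates the second obstacle. By Kochol's construction \cite{kochol}, it includes graphs without a nowhere-zero $4$-flow.

\begin{question}
Does every cyclically $4$-edge-connected cubic graph of sufficiently large girth have Frank number $2$?
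\end{question}

\end{document}
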